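\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\pa}{p_{\mathrm{astro}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\neff}{n_{\mathrm{eff}}}
\begin{document}

\title{Assessing marginal gravitational-wave candidates from the loud ones:
probability of astrophysical origin without a mass model or bins, and
associated confidence intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe a calculation of the probability of astrophysical origin, $\pa$, of
marginal gravitational-wave candidates that uses no model of the masses, spins or
waveforms of the sources, and no binning of the template bank. The foreground is
obtained from the loud triggers of the same search: their data are scaled down,
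noise is added, and the outcome is analyzed again and weighted. For sources uniform
in volume, observed in Gaussian noise, we prove that the estimate is unbiased for
every population and every pipeline, up to explicit cutoff terms. In a standard
model of the search response, these terms are below $0.5\%$ of the expected number
of loud signals. We derive confidence intervals on $\pa$ that are valid for any
number $N$ of detections. Down to the cutoff terms, their width decreases as
$N^{-1/2}$, and no method has a faster rate. At high signal-to-noise ratio the
estimate has a closed form. For thresholds typical of the third observing run, its
worst-case mean squared error is within a factor $1.33$ of the best attainable from
the loud triggers. Departures from uniformity in volume are also bounded.
\end{abstract}

\section{Introduction}

Gravitational-wave (GW) catalogs are selected with the probability of astrophysical
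origin, $\pa$, which compares the densities of signal and noise triggers at the
position of a candidate \cite{FGMC,Kapadia}. The noise density is measured on the
data. The signal density, or foreground, is usually predicted from an assumed
population of sources, so the list of marginal events depends on the population that
the catalog is meant to measure.

Andres et al.\ \cite{Andres} quantified this dependence for the Multi-Band Template
Analysis (MBTA) pipeline in the third observing run (O3). Their foreground is the
product of a power law in the ranking statistic and of weights obtained from
injections in 165 bins. Near $\pa=0.5$ they found systematic uncertainties of $0.15$
from the binning and of up to about $0.1$ and $0.2$ from the binary black hole and
binary neutron star models. For a given model and binning, such errors do not
decrease with observing time. The O4 version of MBTA has the same structure, with 213
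bins \cite{MBTAO4}, and the latest catalog still estimates the number of subthreshold
signals under an assumed population \cite{GWTC6}. The population can be fitted
jointly with the marginal events \cite{Gaebel,Galaudage,Roulet,Mehta}, or
reconstructed with flexible models \cite{Sadiq,Toubiana}, but the outcome then depends
on a model family, a prior or a bandwidth. In statistics, confidence intervals for
such posterior probabilities are obtained by optimizing over a class of populations
with a specified likelihood \cite{IW}, and Gaussian mixture densities are estimated
at the rate $N^{-1/2}$ up to logarithmic factors \cite{Kim,KimSen}.

In this paper, we show that the foreground of marginal candidates can be measured
directly. A marginal signal is a loud one seen from farther away, and in Gaussian
noise the data of a nearby source can be turned exactly into the data of a distant
one. The loud triggers can therefore serve as injections drawn from the true
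population. The difficulty is that they were selected on their noisy data, with an
efficiency that depends on their unknown parameters. We give weights that cancel this
selection without any knowledge of the efficiency.

The method builds on the $1/V_{\max}$ estimator \cite{Schmidt} and on the ``cloning''
of bright galaxies to predict faint ones \cite{Bouwens}. Adding noise to study a
noisier experiment is the basis of simulation--extrapolation \cite{SIMEX}, and it is
known that predictions for a noisier measurement can converge at the rate $N^{-1/2}$
\cite{CDH}. Our proof is a variant of the last-exit decomposition of Markov chains
\cite{Nummelin}. To our knowledge, the cancellation of the selection for an arbitrary
pipeline, and the resulting guarantees on $\pa$, are new.

In what follows, we state the assumptions, construct the foreground and derive
confidence intervals. We then give a closed form suited to low-latency searches,
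extend the method to source classification, and discuss the remaining uncertainties.
All results are analytical: we have not analyzed detector data or run simulations.

\section{Probability of astrophysical origin}
\label{sec:model}

\subsection{Signals and background}

We cut the observing time into segments that contain at most one signal, and write
$d$ for the vector of whitened data of all detectors in a segment. The state of the
network is a fixed label of the segment. We omit it, since expected counts add over
labels. A signal is $\rho e$, where $\rho$ is its optimal signal-to-noise ratio (SNR)
and $e$ is a unit vector that we call its \emph{shape}. The shape contains all the
dependence on masses, spins, orientation, sky position and arrival time. We make
three assumptions.
\begin{itemize}
\item[(A1)] The signals with $\rho\ge\rmin$ form a Poisson process of intensity
$3\rho^{-4}\dd\rho\,\nu(\dd e)$. The population $\nu$ is an \emph{arbitrary} finite
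measure on a set $\mathcal{E}$ of shapes.
\item[(A2)] The data of a signal are $d=\rho e+\xi$, with $\xi$ a standard Gaussian
vector, independent from one signal to another. We write $P_{\rho,e}$ for their law.
\item[(A3)] All other triggers, including glitches and sources weaker than $\rmin$,
form an independent Poisson process with an arbitrary, known intensity $b$.
\end{itemize}
The power law in (A1) describes sources uniform in volume \cite{Schutz}. It is also
used in \cite{Andres,MBTAO4}, and we relax it in section~\ref{sec:slope}. Some cut
$\rmin$ is needed to define a foreground, because this law places infinitely many
faint sources under every noise trigger. Our estimate does not use its value. The
background $b$ is measured as usual, with fake coincidences.

\subsection{Loud triggers and cells}

The pipeline is any measurable function of $d$, with its bank, vetoes and ranking
statistic $x$. We fix a set $A$ of \emph{loud} data, for instance those giving a
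trigger with $x\ge x_A$. A \emph{cell} is any measurable set $B$ disjoint from $A$.
It may be a bin of \cite{Andres} with an interval of $x$, a single template with such
an interval, or the whole marginal band. The expected number of signals in $B$ is
\begin{equation}
s(B)=\int\sigma_B(e)\,\nu(\dd e),\qquad
\sigma_B(e)=\int_{\rmin}^{\infty}3\rho^{-4}P_{\rho,e}(B)\,\dd\rho ,
\end{equation}
and $s(A)$ and $\sigma_A$ are defined in the same way. The quantity to be measured is
the probability that a trigger in $B$ is a signal, under the true population:
\begin{equation}
\pa(B)=\frac{s(B)}{s(B)+b(B)} .
\label{eq:pastro}
\end{equation}

\section{Foreground distribution}
\label{sec:foreground}

\subsection{Moving the loud triggers away}

We choose a ratio $0<a<1$ and integers $1\le m\le L$, and set $R=a^{-m}$. From the
data $d_0\in A$ of a loud trigger we generate a \emph{path}
\begin{equation}
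d_n=a\,d_{n-1}+\sqrt{1-a^2}\,\xi_n,\qquad n=1,\dots,L,
\label{eq:path}
\end{equation}
with independent standard Gaussian vectors $\xi_n$, and run the pipeline on each
$d_n$. A step divides the amplitude by $1/a$ and restores the noise level. Let $M_n$
be the number of indices $1\le j\le n-1$ with $d_j\notin A$. The path gives to the
cell $B$ the weight
\begin{equation}
Y_B=\sum_{n=1}^{L}\omega_n\one_B(d_n),\qquad
\omega_n=(1-a^3)\,a^{-3(M_n+1)}\,\one\{M_n<m\}.
\label{eq:weights}
\end{equation}
Each step outside $A$ thus earns the volume factor $a^{-3}$. Steps inside $A$ earn
nothing, because other loud triggers already represent those distances.

Since $B$ is disjoint from $A$, the steps that fall in $B$ have distinct values of
$M_n$. Therefore
\begin{equation}
0\le Y_B\le(1-a^3)\sum_{M=0}^{m-1}a^{-3(M+1)}=R^3-1 .
\label{eq:bounded}
\end{equation}
Let $K_k$ be the average of $Y_B$ over $J\ge1$ independent paths started from the
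$k$th loud trigger. The same paths serve for all cells. Our estimates are
\begin{equation}
\hat S=\sum_k K_k,\qquad
\hat s=\max(\hat S-\beta,0),\qquad
\hat p=\frac{\hat s}{\hat s+b(B)} .
\label{eq:estimate}
\end{equation}
Here $\beta=\int_A\E[Y_B\,|\,d_0=d]\,b(\dd d)$ is the mean contribution of loud noise
triggers, which is obtained by treating the background events in the same way.

\subsection{Expected value of the estimate}

By Campbell's formula \cite{Kingman}, the mean of $\hat S$ is
\begin{equation}
\mu=\beta+\int\tilde\sigma_B(e)\,\nu(\dd e),\qquad
\tilde\sigma_B(e)=\int_{\rmin}^{\infty}3\rho^{-4}\,
\E_{\rho,e}[\one_A(d_0)Y_B]\,\dd\rho .
\label{eq:mean}
\end{equation}
It is thus enough to compare $\tilde\sigma_B$ and $\sigma_B$ one shape at a time. We
write $A^c$ for the complement of $A$, and
\begin{equation}
\pi_B=\sup_z\Pr\big(az+\sqrt{1-a^2}\,\xi\in B\big)\le1
\end{equation}
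for the largest probability of reaching $B$ in one step.

\begin{result}\label{res:mean}
For every pipeline, every set $A$, every cell $B$ and every shape $e$,
\begin{equation}
\tilde\sigma_B(e)=\sigma_B(e)+\Delta^+_B(e)-\Delta^-_B(e),
\end{equation}
where $\Delta^\pm_B(e)$ are non-negative, additive over disjoint cells, and at most
\begin{align}
\epsilon^+(e)&=\int_{a^L\rmin}^{\rmin}3\rho^{-4}
\min\{1,(R\rho/\rmin)^3\}\,P_{\rho,e}(B)\,\dd\rho ,\label{eq:epsplus}\\
\epsilon^-(e)&=a^{3(L-m+1)}\sigma_B(e)+\pi_B\int_{\rmin}^{\infty}3\rho^{-4}
\sum_{n=m}^{L}P_{a^{-n}\rho,e}(A^c)\,\dd\rho .\label{eq:epsminus}
\end{align}
\end{result}

The term $\epsilon^+$ counts sources weaker than $\rmin$ that the noise lifts into
$B$. The term $\epsilon^-$ counts the truncation of the paths, and sources that fail
to be loud even when brought $R$ times closer. The detection efficiency near the
threshold of $A$ does not appear.

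\begin{proof}
Take independent standard Gaussian vectors $\xi_j$ for all integers $j$, and set
\begin{equation}
\zeta_j=\sqrt{1-a^2}\sum_{i\ge0}a^i\xi_{j-i},\qquad z_j(\rho)=a^j\rho e+\zeta_j .
\end{equation}
The sequence $\zeta_j$ is stationary and each of its terms is standard Gaussian, so
$z_j(\rho)$ has the law $P_{a^j\rho,e}$. The $z_j(\rho)$ obey the recursion
\eqref{eq:path}. For $j\ge0$ they are therefore a path started from the signal
$\rho e$, and for $j<0$ they describe the same source at smaller distances. By
stationarity, the sequence $(z_{j+n}(\rho))_j$ has the same law as
$(z_j(a^n\rho))_j$.

We insert \eqref{eq:weights} in \eqref{eq:mean}. In the $n$th term we shift the index
by $n$ and set $r=a^n\rho$, so that $3\rho^{-4}\dd\rho=a^{3n}\,3r^{-4}\dd r$. The path
now starts at $z_{-n}(r)$ and ends at $z_0(r)$. Let $V_n$ be the number of indices
$1\le j\le n-1$ with $z_{-j}(r)\in A$. Then $M_n$ becomes $n-1-V_n$, and
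\begin{equation}
a^{3n}\omega_n=(1-a^3)\,a^{3V_n}\,\one\{V_n\ge n-m\}.
\end{equation}
Summing over $n$ gives the exact identity
\begin{equation}
\tilde\sigma_B(e)=\int_0^\infty3r^{-4}\,\E[\one_B(z_0(r))\,W(r)]\,\dd r,\qquad
W(r)=(1-a^3)\sum_{n\in I(r)}a^{3V_n},
\label{eq:identity}
\end{equation}
where $I(r)$ is the set of $1\le n\le L$ such that $z_{-n}(r)\in A$, $V_n\ge n-m$ and
$a^n\rmin\le r$. Distinct elements of $I(r)$ have distinct values of $V_n$. The sum is
thus part of a geometric series, and $0\le W\le1$. This proves the decomposition, with
\begin{equation}
\Delta^+_B=\int_0^{\rmin}3r^{-4}\,\E[\one_B(z_0)W]\,\dd r,\qquad
\Delta^-_B=\int_{\rmin}^\infty3r^{-4}\,\E[\one_B(z_0)(1-W)]\,\dd r .
\end{equation}

Suppose that $r<\rmin$. The set $I(r)$ is empty if $r<a^L\rmin$. Otherwise each
$n\in I(r)$ satisfies $a^{3V_n}\le a^{3n}R^3\le(Rr/\rmin)^3$. Since $W$ is at most the
largest of the $a^{3V_n}$, we obtain \eqref{eq:epsplus}.

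Suppose that $r\ge\rmin$, and let $G$ be the event that $z_{-n}(r)\in A$ for all
$m\le n\le L$. On $G$, at most $m-1$ of the steps $-1,\dots,-L$ are outside $A$, so
$V_n\ge n-m$ for all $n\le L$. The set $I(r)$ then contains all $v\ge L-m+1$ visits to
$A$, and $V_n$ takes the values $0,\dots,v-1$ on it. Hence
\begin{equation}
W=1-a^{3v}\ge1-a^{3(L-m+1)}\qquad\text{on }G .
\end{equation}
The event $G$ and the vector $z_{-1}$ are independent of $\xi_0$, so the probability
that $z_0\in B$ and $G$ fails is at most $\pi_B\Pr(G^c)$. A union bound on $G^c$ gives
\eqref{eq:epsminus}.
\end{proof}

The noise decides which steps are loud, but the weights of those steps always add up
to the same geometric series. This is why the selection cancels.

\subsection{Size of the cutoff terms}
\label{sec:size}

We define
\begin{equation}
\eta^\pm=\sup_{e\in\mathcal{E}}\epsilon^\pm(e)/\sigma_A(e).
\end{equation}
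These constants depend on the pipeline and the cell, and not on $\nu$. For every
population, Result~\ref{res:mean} gives
\begin{equation}
-\eta^-s(A)\le\mu-\beta-s(B)\le\eta^+s(A).
\label{eq:bias}
\end{equation}

Apart from the truncation, the cutoff terms are Gaussian tails. Let $x$ be the largest
projection of $d$ on $N_t$ unit templates, let $x\ge x_B$ in $B$, and let each shape
have a match of at least $F$ with the bank. With $\Phi$ the normal distribution
function,
\begin{equation}
P_{\rho,e}(B)\le N_t\Phi(\rho-x_B),\qquad P_{\rho,e}(A^c)\le\Phi(x_A-F\rho).
\end{equation}
The terms are then exponentially small in $(x_B-\rmin)^2$ and $(FR\rmin-x_A)^2$,
provided $\rmin<x_B$ and $FR\rmin>x_A$.

For a numerical bound, we take $x$ to be the norm of $d$ in a ten-dimensional subspace
containing $\mathcal{E}$. Then $x^2$ is a noncentral $\chi^2$ variable with ten degrees
of freedom, a usual approximation to a two-detector search \cite{Roulet}. We choose
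$A=\{x\ge10\}$, $B=\{8.4\le x<10\}$, $\rmin=3$, $m=15$, $L=45$ and $R=5$, so that
$a\simeq0.9$. Markov's inequality for $e^{x^2/3}$ gives
\[
P_{\rho,e}(B)\le3^5e^{\rho^2-8.4^2/3}<1.5\times10^{-8}\,e^{\rho^2}.
\]
The function $3\rho^{-4}e^{\rho^2}$ is convex, and the trapezoidal rule with nodes
$0.6$, $1$, $1.5$, $2$, $2.5$, $3$ bounds its integral over $[0.6,3]$ by $114$. The
range $\rho<0.6$ in \eqref{eq:epsplus} adds at most $3(5/3)^3e^{0.36}\ln25<65$. Thus
$\epsilon^+<2.7\times10^{-6}$. Since $x\ge\langle d,e\rangle$, we also have
\[
\epsilon^-\le\frac{5^{-6.2}+31\,\Phi(-5)}{27}<2.1\times10^{-6},\qquad
\sigma_A\ge\frac{\Phi(1)}{11^3}>6.3\times10^{-4}.
\]
Hence $\eta^\pm<0.5\%$. By additivity, the absolute biases of all cells in any
partition of this band sum to less than $1\%$ of $s(A)$.

\section{Confidence intervals on $\pa$}
\label{sec:intervals}

\subsection{Coverage for any number of detections}

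Let $\kappa$ be a constant such that
\begin{equation}
\E\sum_kK_k^2\le\kappa\mu .
\label{eq:kappa}
\end{equation}
The left side is the variance of $\hat S$. By \eqref{eq:bounded}, $\kappa=R^3-1$ is
always valid. So is $\kappa=K_{\max}+(R^3-1)/J$, with
$K_{\max}=\sup_{d\in A}\E[Y_B\,|\,d_0=d]$. Both sides of \eqref{eq:kappa} are linear in
the intensity of triggers. A smaller value can therefore be established for the
background and for each shape separately, with no choice of population.

For $0<\alpha<1$ we set $t=\ln(2/\alpha)$ and $\lambda(y)=\sqrt{2t/(\kappa y)}$. Let
$\mu_-$ be the infimum of the $y>0$ such that
\begin{equation}
\sum_k\ln\big(1+\lambda(y)K_k\big)\le t+y\lambda(y),
\label{eq:lower}
\end{equation}
and let $\mu_+=\hat S+t\kappa+\sqrt{t^2\kappa^2+2t\kappa\hat S}$. Let $N^+$ be the usual
Poisson upper limit, at confidence $1-\alpha'$, on the expected number of loud
triggers. Finally, we set
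\begin{equation}
s_-=\max(\mu_--\beta-\eta^+N^+,0),\qquad s_+=\max(\mu_+-\beta+\eta^-N^+,0).
\end{equation}

\begin{result}\label{res:ci}
Let $b(B)>0$. For every population and every observing time,
\begin{equation}
\frac{s_-}{s_-+b(B)}\le\pa(B)\le\frac{s_+}{s_++b(B)}
\label{eq:ci}
\end{equation}
with probability at least $1-\alpha-\alpha'$. This remains true conditionally on all
the triggers outside $A$. Moreover, with $\eta=\max(\eta^+,\eta^-)$,
\begin{equation}
\E\big(\hat p-\pa(B)\big)^2\le\frac{\kappa\mu+\eta^2s(A)^2}{(s(B)+b(B))^2}.
\label{eq:mse}
\end{equation}
\end{result}

\begin{proof}
The $K_k$ are independent marks of a Poisson process. For a function $f$ with $f(0)=0$
they satisfy \cite{Kingman}
\begin{equation}
\E\exp\sum_kf(K_k)=\exp\E\sum_k\big(e^{f(K_k)}-1\big).
\end{equation}
The case $\mu=0$ is trivial for $\mu_\pm$, so we set $\lambda=\lambda(\mu)$. The choice
$f(K)=\ln(1+\lambda K)$ gives $\E\prod_k(1+\lambda K_k)=e^{\lambda\mu}$. By Markov's
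inequality, \eqref{eq:lower} fails at $y=\mu$ with probability at most $e^{-t}$.

The choice $f(K)=-\lambda K$, with $e^{-u}\le1-u+u^2/2$ for $u\ge0$, gives
$\E e^{-\lambda\hat S}\le\exp(-\lambda\mu+\lambda^2\kappa\mu/2)$. Hence
$\hat S<\mu-\sqrt{2t\kappa\mu}$ with probability at most $e^{-t}$, and this event is
the event $\mu>\mu_+$.

Thus $\mu_-\le\mu\le\mu_+$ with probability at least $1-\alpha$, and $s(A)\le N^+$ with
probability at least $1-\alpha'$. Equation \eqref{eq:bias} then gives \eqref{eq:ci}.
The limits use only triggers in $A$, which are independent of those outside $A$.
Lastly,
\[
|\hat p-\pa|=\frac{b\,|\hat s-s|}{(s+b)(\hat s+b)}\le\frac{|\hat S-\beta-s|}{s+b},
\]
and \eqref{eq:mse} follows from \eqref{eq:bias} and \eqref{eq:kappa}.
\end{proof}

The cells may thus be placed around the observed marginal candidates. Dividing
$\alpha$ and $\alpha'$ by the number of candidates gives simultaneous coverage.

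To find the width, we apply $\ln(1+u)\ge u-u^2/2$ to \eqref{eq:lower}. Every $y>\mu_-$
then satisfies
\begin{equation}
\hat S-y\le\sqrt{t\kappa y/2}\,\Big(1+\sum_kK_k^2/(\kappa y)\Big).
\end{equation}
As the observing time grows, $\hat S/\mu$ tends to $1$ and $\sum_kK_k^2/\mu$ tends to a
limit not larger than $\kappa$. Both $\hat S-\mu_-$ and $\mu_+-\hat S$ are therefore at
most $(1+o(1))\sqrt{2t\kappa\mu}$. Since $\mu$ is proportional to the expected number
$N$ of loud triggers, the relative width decreases as $N^{-1/2}$ down to the cutoff
terms, whatever the number of source parameters.

\subsection{Removing the bins}

In a histogram, the relative error diverges as the cell shrinks. Here it does not.
The weight $\omega_n$ is known before step $n$ and is at most $(1-a^3)R^3$, so
\begin{equation}
K_{\max}\le(1-a^3)R^3L\,\pi_B .
\end{equation}
Consider the matched-filter search of section~\ref{sec:size}, and let $B$ require a
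given best template $u$ and an interval of $x$ of width $h$. Then $\langle d,u\rangle$
lies in that interval, so $\pi_B\le h/\sqrt{2\pi(1-a^2)}$. With $J$ of order $1/h$
paths, $\kappa$ and the cutoff terms are $O(h)$. Wherever the foreground density is
positive, $s(B)$ is also of order $h$, and \eqref{eq:mse} stays bounded as $h\to0$. The
rate $N^{-1/2}$ thus holds for a single template at a single value of the ranking
statistic.

\subsection{Best possible precision}

\begin{result}\label{res:lower}
Let $C$ be any set of data, and $\tilde s$ any estimate of $s(B)$ computed from the
triggers in $C$, even with knowledge of their origin and true parameters. Then, for a
fixed background,
\begin{equation}
\sup_\nu\frac{\E(\tilde s-s(B))^2}{s(B)}\ge
\sup_{e\in\mathcal{E}}\frac{\sigma_B(e)}{\sigma_C(e)} .
\end{equation}
\end{result}

\begin{proof}
We use the classical minimax bound for a Poisson mean \cite{HL}. Let $\nu$ be
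concentrated on one shape $e$. The number $X$ of signals in $C$ is Poisson with an
arbitrary mean $y$. Given $X$, the law of the other observations does not depend on
$y$. We have $s(B)=qy$ with $q=\sigma_B(e)/\sigma_C(e)$, and the loss is
$q(\tilde s/q-y)^2/y$. Under a prior proportional to $ye^{-\gamma y}$, the smallest
posterior mean of the loss is
\[
q\Big(\E[y|X]-\frac{1}{\E[1/y\,|X]}\Big)
=q\,\frac{(X+2)-(X+1)}{1+\gamma}=\frac{q}{1+\gamma}.
\]
The worst-case risk is at least this value for every $\gamma>0$.
\end{proof}

Taking for $C$ the set of all triggers shows that no method improves on the rate
$N^{-1/2}$. We compare the constants in the next section.

\section{$\pa$ parameterization}
\label{sec:param}

An online search needs a formula rather than repeated runs of the pipeline. We
consider for this purpose the usual high-SNR model. The statistic $x$ is identified
with the SNR, as in \cite{Andres}. The $D$ recovered parameters $\theta$ are Gaussian
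around their true values $\vartheta$, with covariance $\Sigma/x^2$ for a fixed matrix
$\Sigma$, and we use coordinates in which $\Sigma$ is the identity. Signals have the
intensity $3x_A^3x^{-4}\dd x\,\nu_A(\dd\vartheta)$, where $\nu_A$ is the arbitrary
population of those with $x\ge x_A$. We leave aside loud noise triggers, whose mean
contribution is subtracted as before.

Let $\varphi_v$ be the centred Gaussian density in $D$ dimensions with variance $v$ per
coordinate. At a candidate $(x_0,\theta_0)$ with $x_0<x_A$, the foreground density is
\begin{equation}
s=\frac{3x_A^3}{x_0^4}\int\varphi_{1/x_0^2}(\theta_0-\vartheta)\,\nu_A(\dd\vartheta)
=\kappa_0\,\neff ,
\end{equation}
with
\begin{equation}
\kappa_0=\frac{3x_A^3}{x_0^4}\Big(\frac{x_0^2}{2\pi}\Big)^{D/2},\qquad
\neff=\int e^{-x_0^2|\theta_0-\vartheta|^2/2}\,\nu_A(\dd\vartheta).
\end{equation}
Thus $\neff$ is the expected number of loud signals within the error ellipse of the
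candidate, with a Gaussian weight. Moving each loud trigger to the SNR of the
candidate gives
\begin{equation}
\hat s=\frac{3x_A^3}{x_0^4}\sum_{k:\,x_k\ge x_A}
\varphi_{1/x_0^2-1/x_k^2}(\theta_0-\theta_k).
\label{eq:closed}
\end{equation}
The kernel supplies exactly the missing measurement noise, in the spirit of
\cite{CDH}, and no bandwidth has to be chosen.

\begin{result}\label{res:closed}
In this model, for every population,
\begin{equation}
\E\hat s=s,\qquad
\E(\hat s-s)^2\le\Gamma\kappa_0s=\frac{\Gamma s^2}{\neff},\qquad
\Gamma=\int_0^1\frac{3u^2\,\dd u}{(1-c^4u^4)^{D/2}},
\end{equation}
where $c=x_0/x_A$. Any estimate $\tilde s$ based on the triggers with $x\ge x_*$ has
\begin{equation}
\sup_{\nu_A}\frac{\E(\tilde s-s)^2}{\kappa_0s}\ge\Big(\frac{x_*}{x_A}\Big)^3 .
\end{equation}
\end{result}

\begin{proof}
We measure $\theta$ in units of $1/x_0$, and write $\tau=x_0^2/x_k^2$ and
$y=\theta_0-\vartheta$. One term of \eqref{eq:closed} is
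$K=\kappa_0(2\pi)^{D/2}\varphi_{1-\tau}(\theta_0-\theta_k)$, where $\theta_k$ has mean
$\vartheta$ and variance $\tau$. Variances add under convolution, so
$\E K=\kappa_0e^{-|y|^2/2}$ for every $x_k$. This gives $\E\hat s=s$.

Using $\varphi_v^2=(4\pi v)^{-D/2}\varphi_{v/2}$ and $\tau<1$, we find
\[
\E K^2=\kappa_0^2(1-\tau^2)^{-D/2}e^{-|y|^2/(1+\tau)}
\le\kappa_0^2(1-\tau^2)^{-D/2}e^{-|y|^2/2}.
\]
The variable $u=x_A/x_k$ has density $3u^2$ on $[0,1]$, and $\tau=c^2u^2$. Integrating
over $u$ and $\nu_A$ bounds the variance by $\Gamma\kappa_0^2\neff$.

For the lower bound, we concentrate $\nu_A$ at $\theta_0$. The number of signals above
$x_*$ is Poisson with mean $(x_A/x_*)^3\neff$, and the proof of
Result~\ref{res:lower} applies with $q=\kappa_0(x_*/x_A)^3$.
\end{proof}

Result~\ref{res:ci} therefore applies with $\kappa=\Gamma\kappa_0$ and no cutoff term.
For $D=2$, corresponding to the chirp mass and mass ratio used in \cite{Andres},
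\begin{equation}
\Gamma=\frac{3}{2c^3}\,(\operatorname{artanh}c-\arctan c).
\end{equation}
We take $x_0=8.43$, the mean value at which $\pa=0.5$ in \cite{Andres}, and $x_A=10$.
Then $\Gamma=1.33$. The worst-case standard error is thus within $16\%$ of the best
attainable from the loud triggers, even if their true parameters were known.

\section{Classification}

Result~\ref{res:mean} holds for each shape, so it holds for each class of sources,
such as binary neutron stars or binary black holes. We restrict the sum in
\eqref{eq:estimate} to the loud triggers of class $i$ to obtain $\hat s_i$, and set
\begin{equation}
\hat p_i=\frac{\hat s_i}{b(B)+\sum_j\hat s_j}.
\end{equation}
If the loud triggers are correctly labelled, the bias and confidence limits derived
above apply to each $\hat s_i$. Wrong labels shift the mean of each sum by at most
$K_{\max}$ times their expected number. The classification of a marginal candidate is
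thereby reduced to that of louder events, which is easier, although it can remain
ambiguous near a class boundary.

\section{Sensitivity of $\pa$ to assumptions}

\subsection{Impact of the population, the binning and the expected counts}

These three sources of uncertainty in \cite{Andres} are replaced by a single
statistical error. The discreteness of the bank and the relative sensitivity of the
coincidence types belong to the pipeline, so \eqref{eq:estimate} includes them without
separate modelling.

In the model of section~\ref{sec:param}, \eqref{eq:mse} bounds the root mean square
error by $\pa\sqrt{\Gamma/\neff}$. To first order in $\neff^{-1/2}$, the bound improves
to $\pa(1-\pa)\sqrt{\Gamma/\neff}$. Table~\ref{tab:error} gives both. The guaranteed
error is below the binning uncertainty of $0.15$ alone once $\neff\ge15$, and it keeps
decreasing.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
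\hline
$\neff$ & 4 & 15 & 50 & 150\\
\hline
Guaranteed bound & 0.288 & 0.149 & 0.082 & 0.047\\
First-order bound & 0.144 & 0.074 & 0.041 & 0.024\\
\hline
\end{tabular}
\caption{Root mean square error at $\pa=0.5$ for any population, from
Result~\ref{res:closed} with $\Gamma=1.33$.}
\label{tab:error}
\end{table}

Where no loud trigger contributes, $\hat S=0$ and \eqref{eq:ci} reduces to an upper
limit. A larger point estimate in such a region has to come from other information,
such as a population model or an electromagnetic counterpart.

\subsection{Impact of the amplitude distribution}
\label{sec:slope}

Cosmology and the evolution of the merger rate modify the law $\rho^{-4}$, in a way
that depends on the shape. We allow the intensity in (A1) to be multiplied by any
positive function $g(\rho,e)$, defined for all $\rho>0$, such that
\begin{equation}
|\ln g(\rho,e)-\ln g(\rho',e)|\le\delta\,|\ln(\rho/\rho')| .
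\end{equation}
We then form an upper and a lower estimate, with the weights $a^{-\delta n}\omega_n$
and $a^{\delta n}\omega_n$.

The change of variable leading to \eqref{eq:identity} now leaves a factor
$g(a^{-n}r,e)$ in the $n$th term, and
\begin{equation}
a^{\delta n}g(a^{-n}r,e)\le g(r,e)\le a^{-\delta n}g(a^{-n}r,e).
\end{equation}
Hence the signal part of the upper estimate has a mean of at least
$s(B)-\int\epsilon^-\dd\nu$, and that of the lower estimate has a mean of at most
$s(B)+\int\epsilon^+\dd\nu$. Here the integrands of $\sigma_A$, $\sigma_B$ and
$\epsilon^\pm$ carry the factor $g$. We take $\mu_+$ from the first estimate and
$\mu_-$ from the second, each with its own $\kappa$ and $\beta$, and maximize
$\eta^\pm$ over the allowed $g$. The coverage of \eqref{eq:ci} is then preserved.

In \eqref{eq:closed}, the same argument multiplies each term by
$(x_k/x_0)^{\pm\delta}$. If in fact $g=1$, the two means are
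$3c^{\mp\delta}s/(3\mp\delta)$ for $\delta<3$. For $\delta=0.5$ and $c=0.843$, this
widens $\pa=0.5$ to the range $0.44$--$0.57$. This uncertainty does not decrease with
time, and it may be larger for heavy binaries at high redshift. It affects
\cite{Andres,MBTAO4} as well, since they fix the same exponent.

\subsection{Impact of the background and of non-Gaussian noise}

The method does not reduce the uncertainty on the background, estimated at $0.05$ on
$\pa$ in \cite{Andres}. If $b(B)$ is only known to lie in an interval, its two ends are
used in the corresponding limits of \eqref{eq:ci}. Likewise, $\beta$ can be replaced by
the ends of the interval $[0,K_{\max}b(A)]$.

The background may be arbitrarily non-Gaussian, but (A2) requires the noise
\emph{under the signals} to be Gaussian. A path scales down a glitch along with the
signal that it overlaps, so such events are not covered by our guarantees.

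\section{Conclusion}

The foreground of marginal candidates is, up to explicit cutoff terms, a positive
linear function of the distribution of loud data, and this function does not depend on
the population. It can be evaluated for any pipeline by scaling down the loud
triggers, adding noise and applying the weights \eqref{eq:weights}. The resulting
$\pa$ needs neither a model of the masses, spins and waveforms nor a choice of bins.
It comes with confidence intervals valid for any number of detections, which narrow at
the optimal rate. In the high-SNR model, the population and binning uncertainties of
order $0.1$ found for MBTA are replaced by a statistical error of at most about
$0.29/\sqrt{\neff}$ at $\pa=0.5$.

The guarantees rest on the amplitude distribution, on the Gaussianity of the noise
under the signals, and on the ability of the pipeline to find signals once they are
loud. Evaluating $\kappa$ and $\eta^\pm$ for a production pipeline, and applying the
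method to the current catalogs, are left for future work.

\end{document}
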